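# PALM THEORY, SIGNED CLUMPS AND POISSON PROCESS APPROXIMATION IN TOTAL VARIATION

Claude

*Autonomous unpublished manuscript*

A locally dependent point process, observed through independent marks, is compared in total variation with the Poisson process of the same mean measure. Let $\alpha$ measure the chance that a point has a close companion, and let $M$ be the effective number of cells that the marks distinguish. The usual bounds from Stein's method are of order $\alpha\lambda$, where $\lambda$ is the mean number of points, or of order $\alpha M$ times a logarithm. For dependency graphs of bounded degree and cells whose mean counts exceed a constant, the error is shown to be $O(\alpha\sqrt M)$, whatever the value of $\lambda$ (Theorem 4.4). This rate is optimal. When $\alpha\sqrt M$ stays bounded, the exact limit of the distance is found, and it depends on the pair correlation alone. Both results follow from general theorems for processes whose Palm distributions factorize through a signed measure. They determine the resolution at which the Poisson model breaks down for the Matérn hard-core process and for a rare word in a DNA sequence.

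**1. Introduction.** For a count of rare, locally dependent events, the method of Chen (1975) gives a total variation error of order $\alpha$, the chance that a typical event has another in its neighborhood. Because of the Stein factor $1/\lambda$, this holds however large the mean $\lambda$ is. For the point process of the events the corresponding bound is $\alpha\lambda$ [Arratia, Goldstein and Gordon (1989)]. It cannot be improved in general, since a single close pair may give the process away.

Two remedies have been pursued. The first weakens the metric. Barbour and Brown (1992) introduced a Wasserstein distance for this purpose, and bounds of order $\alpha$ were obtained by Brown, Weinberg and Xia (2000) and Chen and Xia (2004). That distance averages the displacements of the points, so it does not control every statistic computed from them.

The second remedy keeps the total variation distance and limits the resolution, for instance by counting the points in $M$ cells. Every test based on the counts is then covered. Here Stein's method gives an error of order $\alpha M$ times a logarithm [Barbour (1988); Barbour, Holst and Janson (1992), Chapter 10]. For independent trials the logarithm was removed by Roos (1999); see also Barbour (2005) and Roos (2017). Röllin (2012) showed that it cannot be removed from the Stein factors themselves. Later multivariate bounds for dependent trials, such as those of Pianoforte and Turin (2021), use stronger metrics and have no Stein factor.

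In this paper the second problem is solved, with the correct order, for dependency graphs of bounded degree. If $N_1,\dots,N_M$ are the cell counts and their means $m_c$ exceed a constant, then Theorem 4.4 gives

$$d_{\rm TV}\Big(\mathcal L(N_1,\dots,N_M),\ \prod_c{\rm Po}(m_c)\Big)\le C\alpha\sqrt M .$$

The Poisson model is therefore valid for about $\alpha^{-2}$ cells, where the earlier bounds reach about $\alpha^{-1}$. The theorem allows arbitrary independent marks in place of cells, and dependence of either sign. At the threshold, the distance converges to $2\Phi(\sigma/2)-1$, where $2\sigma^2$ is the squared $L^2$ norm of the centered pair correlation, and a quadratic statistic is asymptotically sufficient. To our knowledge, neither the rate nor the limit was known under local dependence. For graphs of unbounded degree we need an additional moment condition on clumps (Theorem 4.2). Our parameter $\alpha$ is a supremum rather than an average, and no attempt is made to obtain good constants.

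We follow Chen and Xia (2004) in starting from Palm distributions, and Arratia, Goldstein and Gordon (1990) in enlarging the carrier space, but we do not solve a Stein equation. Signed compound Poisson measures have a long history in one dimension [Presman (1983); Barbour and Xia (1999)], as do factorizations for $m$-dependent sums [Heinrich (1982)]. The induction in Proposition 4.1 is that of Dobrushin (1996) for the cluster expansion of Kotecký and Preiss (1986). Orthogonal expansions of the density go back at least to Shorgin (1977), and Han and Niles-Weed (2024) use second moments in a related problem with independent marks.

The obstacle under local dependence is that the density with respect to the Poisson law need not be square integrable. We therefore use a Poisson cluster process as reference. A clump can then be represented either by its separate points or as one particle, and the new idea is to make this choice adaptively in the course of the expansion.

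The general results are proved in Sections 2 and 3, local dependence is treated in Section 4, and Section 5 contains the applications.

**2. From Palm theory to signed clumps.** Let $\Gamma$ and $\mathcal S$ be Borel subsets of Polish spaces. A configuration $\eta$ is a finite nonnegative integer-valued measure, and its points are always counted with multiplicity. Write $|\eta|$ for their number, $\eta(f)=\sum_{x\in\eta}f(x)$ and $u^\eta=\prod_{x\in\eta}u(x)$.

Finite signed measures on configurations form a commutative Banach algebra under convolution, with norm $\|\cdot\|_{\rm TV}$ and unit $\mathbf 1$, the point mass at the empty configuration. We have $d_{\rm TV}(\mathbf P,\mathbf P')=\frac12\|\mathbf P-\mathbf P'\|_{\rm TV}$. A signed measure $\mathbf P$ is determined by its *transform* $\int(1+z)^\eta\,\mathbf P(d\eta)$, where $z$ ranges over measurable functions with values in $[-1,0]$.

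Let $\Xi$ be a point process on $\Gamma$ with mean measure $\boldsymbol\lambda$ of total mass $\lambda\in(0,\infty)$. We say that $\Xi$ has *clump measure* $a$ if $a$ is a signed measure on nonempty configurations, $\int|\eta|\,|a|(d\eta)<\infty$, and

$$\mathcal L\Xi=\exp\Big\{a-\Big(\int da\Big)\mathbf 1\Big\}.\tag{2.1}$$

For bounded $f\ge0$, put $(D_f\mathbf P)(d\eta)=\eta(f)\mathbf P(d\eta)$. This operation is a derivation, so

$$D_f\mathcal L\Xi=\mathcal L\Xi*D_fa,\qquad \boldsymbol\lambda(f)=\int\eta(f)\,a(d\eta).\tag{2.2}$$

The left side of the first identity is $\int f(x)\mathcal L(\Xi_x)\boldsymbol\lambda(dx)$, where $\Xi_x$ is the Palm process at $x$. Thus the Palm law is the original law convolved with a signed clump. For $a\ge0$ this is the classical factorization for infinitely divisible processes [Kallenberg (1983)], and $\Xi$ is Poisson when $a$ is carried by single points.

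Let $\bar a$ be the restriction of $|a|$ to $\{|\eta|\ge2\}$. For a function $\psi\ge0$, let $\vartheta_\psi$ be the least constant such that

$$\int\psi(|\eta|)\,\eta(B)\,\bar a(d\eta)\le\vartheta_\psi\boldsymbol\lambda(B)\qquad\text{for all Borel }B\subset\Gamma.\tag{2.3}$$

We write $\vartheta_r$ when $\psi(k)=k^r$, and $\vartheta=\vartheta_1$.

Now give each point $x$ of $\Xi$ an independent mark in $\mathcal S$ with law $Q(x,\cdot)$, and let $\mathcal M$ be the point process of the marks. Its mean measure is $\boldsymbol\nu=\boldsymbol\lambda Q$. Assume that $Q(x,dy)=q(x,y)\boldsymbol\nu(dy)$, with $q$ chosen so that $\int q(x,y)\boldsymbol\lambda(dx)=1$ for every $y$. Define

$$M_s=\iint q^{1+s}\,d\boldsymbol\lambda\,d\boldsymbol\nu,\qquad M=M_1 .$$

By the Cauchy–Schwarz inequality, $M\ge1$. If the mark of $x$ is its cell in a finite partition, then $M$ is the number of cells. With $q_\eta(y)=\sum_{x\in\eta}q(x,y)$, we have

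$$\int q_\eta\,d\boldsymbol\nu=|\eta|,\qquad \int|\eta|\,q_\eta(y)\,\bar a(d\eta)\le\vartheta\quad\text{for all }y.\tag{2.4}$$

A *marked clump* is a pair $c=(\eta,\xi)$, where $|\eta|\ge2$ and $\xi$ is a configuration of marks for $\eta$. Let $\Lambda$ be the measure under which $\eta$ is chosen from $\bar a$ and then marked by $Q$.

Fix $0<b\le1$. Call $c$ *visible* if $|\eta|q_\eta(y)>b$ for some $y\in\xi$, and let $\mathcal C_b$ be the set of marked clumps that are not visible. Put

$$\varepsilon(b)=\int_{\{c\text{ visible}\}}|\eta|^2\,d\Lambda .$$

This is the part of the bound $\int|\eta|^2d\bar a\le\vartheta\lambda$ which is due to clumps that the marks fail to blur. For every $s\ge0$,

$$\varepsilon(b)\le\iint|\eta|^2q_\eta\,\mathbb 1\{|\eta|q_\eta>b\}\,d\boldsymbol\nu\,d\bar a\le b^{-s}\vartheta_{2+2s}M_s,\tag{2.5}$$

because $q_\eta^{1+s}\le|\eta|^s\sum_{x\in\eta}q(x,\cdot)^{1+s}$.

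Let $\Psi_c(z)=(1+z)^\xi-1-\xi(z)$. This is the transform of a signed measure of norm at most $2|\eta|$. For a measurable function $h$ of $\eta$ with $|h|\le2$, we may therefore define a signed measure $\mathbf P_h$ by its transform

$$\exp\Big\{\boldsymbol\nu(z)+\int_{\mathcal C_b}(1+h)\Psi_c(z)\,d\Lambda\Big\}.$$

Clearly $\mathbf P_{-1}={\rm Po}(\boldsymbol\nu)$. Put $h^*=da/d|a|-1$.

LEMMA 2.1. *We have* $\|\mathcal L\mathcal M-\mathbf P_{h^*}\|_{\rm TV}\le e^{\varepsilon(b)}-1$.

PROOF. By (2.1) and (2.2), the transform of $\mathcal L\mathcal M$ is $\exp\{\boldsymbol\nu(z)+\int(1+h^*)\Psi_c\,d\Lambda\}$, with the integral taken over all marked clumps. Hence $\mathbf P_{h^*}=\mathcal L\mathcal M*e^{\mathbf R}$, where $\|\mathbf R\|_{\rm TV}\le\int_{\{c\text{ visible}\}}2|\eta|\,d\Lambda\le\varepsilon(b)$. □

We now enlarge the carrier space. Suppose that $\vartheta\le1$, and put $\boldsymbol\nu_0=\boldsymbol\nu-\int_{\mathcal C_b}\xi\,d\Lambda$. By (2.4), $\boldsymbol\nu/2\le\boldsymbol\nu_0\le\boldsymbol\nu$. Let $\mathcal X$ be the disjoint union of $\mathcal S$ and $\mathcal C_b$, with the finite measure $\boldsymbol\rho$ equal to $\boldsymbol\nu_0$ on $\mathcal S$ and to $\Lambda$ on $\mathcal C_b$.

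Give the configurations $\omega$ on $\mathcal X$ the measure $d\omega=\sum_{N\ge0}\boldsymbol\rho^N/N!$. It satisfies

$$\int\sum_{\omega'\subset\omega}H(\omega',\omega-\omega')\,d\omega=\iint H(\omega',\omega)\,d\omega'\,d\omega .\tag{2.6}$$

Let $\|F\|$ denote the norm in $L^2(d\omega)$. We call $\{|\omega|=N\}$ *level* $N$, and write $\mathbf e$ for the indicator of level $0$. Given $z$, define $\zeta(y)=z(y)$ on $\mathcal S$ and $\zeta(c)=(1+z)^\xi-1$ on $\mathcal C_b$, and set $\widehat F(z)=\int F(\omega)\zeta^\omega\,d\omega$.

LEMMA 2.2. *For each $F\in L^2(d\omega)$ there is a signed measure of norm at most $\|F\|$ whose transform is $\widehat F$ times that of $\mathbf P_0$.*

PROOF. Let $\Pi$ be a Poisson process on $\mathcal X$ with mean measure $\boldsymbol\rho$. Let $\Pi'$ consist of the points of $\Pi$ in $\mathcal S$ together with the marks of its clumps. Then $(1+z)^{\Pi'}=(1+\zeta)^\Pi$. The expectation of this variable is $e^{\boldsymbol\rho(\zeta)}$, which is the transform of $\mathbf P_0$.

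Put $I(F)=\sum_NI_N(F_N)/N!$, where $F_N$ is the restriction of $F$ to level $N$ and $I_N$ is the multiple Wiener–Itô integral with respect to $\Pi$. The map $I$ is an isometry, and it sends the function $\omega\mapsto\zeta^\omega$ to $e^{-\boldsymbol\rho(\zeta)}(1+\zeta)^\Pi$ [Last (2016)]. So $\mathbb E[I(F);\Pi'\in\cdot\,]$ is the required measure. □

**3. Poisson process approximation in total variation.** The first general result is the following.

THEOREM 3.1. *There is an absolute constant $C$ such that, whenever $\Xi$ has a clump measure,*

$$d_{\rm TV}(\mathcal L\mathcal M,{\rm Po}(\boldsymbol\nu))\le C\big(\vartheta\sqrt M+\varepsilon(1)\big).$$

The transform of $\mathbf P_h$ is $\exp\int_{\mathcal C_b}h\Psi_c\,d\Lambda$ times that of $\mathbf P_0$. By Lemma 2.2, it suffices to write this factor as $\widehat F$ with $F$ close to $\mathbf e$. There is freedom in doing so, because $\Psi_c$ has two expressions:

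$$\Psi_c(z)=\zeta(c)-\xi(z)=\sum_{j\ge2}\frac1{j!}\,\xi^{[j]}(z^{\otimes j}).\tag{3.1}$$

Here $\xi^{[j]}$ is the counting measure of ordered $j$-tuples of distinct points of $\xi$. The second expression captures the cancellation between clumps, but is expensive where many points have already been used. The first is cheap if it is used rarely.

Say that $\eta$ is *crowded* by $\omega$ if $|\eta|\sum_{y\in\omega\cap\mathcal S}q_\eta(y)>b$, and let $\mathcal K_\omega$ be the set of such $\eta$. By (2.4) and Markov's inequality,

$$\bar a(\mathcal K_\omega)\le\vartheta|\omega|/b .\tag{3.2}$$

Define a kernel $t(\omega'\mid\omega)$ as follows, all integrals being over $\mathcal C_b$.

- If $\omega'$ is a single clump $c$, then $t=h(\eta)\mathbb 1\{\eta\in\mathcal K_\omega\}$.
- If $\omega'$ is a single point of $\mathcal S$, then $t$ is the $\boldsymbol\nu_0$-density of $-\int h\,\mathbb 1\{\eta\in\mathcal K_\omega\}\,\xi\,d\Lambda$.
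- If $\omega'$ consists of $j\ge2$ points of $\mathcal S$, then $t$ is the $\boldsymbol\nu_0^j$-density of $\int h\,\mathbb 1\{\eta\notin\mathcal K_\omega\}\,\xi^{[j]}\,d\Lambda$.
- Otherwise $t=0$.

The densities are integrals of products of $q$, so they can be taken jointly measurable. Put $\tilde q_\eta=q_\eta\mathbb 1\{|\eta|q_\eta\le b\}$. The marks are independent and the clumps in $\mathcal C_b$ are not visible, so for $j\ge2$,

$$|t(y_1,\dots,y_j\mid\omega)|\le2^{j+1}\int_{\mathcal K_\omega^c}\prod_{i=1}^j\tilde q_\eta(y_i)\,\bar a(d\eta).\tag{3.3}$$

Since $\int\tilde q_\eta\,d\boldsymbol\nu\le\lambda$, it follows that $\sup_\omega\int|t(\omega'\mid\omega)|\,d\omega'<\infty$. By (3.1), the integral $\int t(\omega'\mid\omega)\zeta^{\omega'}d\omega'$ equals $\int_{\mathcal C_b}h\Psi_c\,d\Lambda$ *for every* $\omega$. Hence, by (2.6), the operator

$$(T^hF)(\omega)=\sum_{\omega'\subset\omega}t(\omega'\mid\omega-\omega')F(\omega-\omega')$$

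is bounded on $L^1(d\omega)$ and satisfies

$$\widehat{T^hF}=\widehat F\cdot\int_{\mathcal C_b}h\Psi_c\,d\Lambda .\tag{3.4}$$

Write $T^h=\sum_{j\ge1}T_j$, where $T_j$ is the part with $|\omega'|=j$. Let $\|T_j\|_N$ be its $L^2$ norm as a map from level $N-j$ to level $N$. For any kernel $t$, the Cauchy–Schwarz inequality and (2.6) give

$$\|T_j\|_N^2\le\binom Nj\sup_{|\omega|=N-j}\int_{|\omega'|=j}t(\omega'\mid\omega)^2\,d\omega'.\tag{3.5}$$

For $j\ge2$ we shall need a better estimate. For a set $\mathcal K$ of configurations, define

$$\beta_{\mathcal K}(y,y')=\int_{\mathcal K}\tilde q_\eta(y)\tilde q_\eta(y')\,\bar a(d\eta),$$

and write $\beta$ when $\mathcal K$ is everything. Norms of kernels are taken in $L^2(\boldsymbol\nu^2)$.

LEMMA 3.2. *We have $\|\beta\|\le\vartheta\sqrt M$ and $\|\beta_{\mathcal K_\omega}\|^2\le\vartheta^2|\omega|$. Also $\beta\le\vartheta$ and $\int\beta(y,y')\boldsymbol\nu(dy')\le\vartheta$.*

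PROOF. We have $(\int\tilde q_\eta\tilde q_{\eta'}d\boldsymbol\nu)^2\le|\eta'|\int\tilde q_\eta^2q_{\eta'}\,d\boldsymbol\nu$. Integrating over $\eta$ and $\eta'$ and using (2.4) gives

$$\|\beta_{\mathcal K}\|^2\le\vartheta\int_{\mathcal K}\int\tilde q_\eta^2\,d\boldsymbol\nu\,d\bar a .$$

For the first claim, use $\tilde q_\eta^2\le|\eta|\sum_{x\in\eta}q(x,\cdot)^2$ and (2.3). For the second, use $\int\tilde q_\eta^2\,d\boldsymbol\nu\le b$ and (3.2). The other two follow from (2.4) and $\tilde q_\eta\le1$. □

LEMMA 3.3. *We have $T_1\mathbf e=0$ and $\|T_1\|_N\le4N\sqrt{\vartheta/b}$. For $j\ge2$,*

$$\|T_j\|_N\le\tau_j\,b^{(j-2)/2}\,\|\beta\|\,N,\qquad\tau_j:=\frac{2^{j+1}(j+1)^{(j-2)/2}}{j!}.$$

PROOF. Nothing is crowded by the empty configuration, so $T_1\mathbf e=0$. Let $g(y)=\int_{\mathcal K_\omega}q_\eta(y)\,\bar a(d\eta)$. By (2.4) and the Cauchy–Schwarz inequality,

$$g(y)^2\le\vartheta\int_{\mathcal K_\omega}|\eta|^{-1}q_\eta(y)\,\bar a(d\eta),$$

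so that $\int g^2d\boldsymbol\nu\le\vartheta\,\bar a(\mathcal K_\omega)$. For $j=1$, the integral in (3.5) is thus at most

$$4\bar a(\mathcal K_\omega)+8\int g^2\,d\boldsymbol\nu\le12\vartheta N/b .$$

This proves the bound for $T_1$.

Let $j\ge2$, let $F$ be supported on level $N-j$, and let $|\omega|=N$. Write $\mathbf y=(y_1,\dots,y_j)$ for an ordered tuple of distinct points of $\omega\cap\mathcal S$. If $\eta$ is not crowded by $\omega-\mathbf y$, then

$$|\eta|\sum_{y\in\omega\cap\mathcal S}\tilde q_\eta(y)\le(j+1)b .$$

Let $\mathcal G$ be the set of $\eta$ satisfying this inequality, and note that it does not depend on $\mathbf y$. By (3.3) and the Cauchy–Schwarz inequality,

$$|T_jF(\omega)|^2\le(2^{j+1}/j!)^2\,S_1(\omega)S_2(\omega),$$

where

$$S_1=\sum_{\mathbf y}\int_{\mathcal G}\frac{|\eta|^{j-2}}{\beta(y_1,y_2)}\prod_{i=1}^j\tilde q_\eta(y_i)\,\bar a(d\eta),$$

$$S_2=\sum_{\mathbf y}F(\omega-\mathbf y)^2\beta(y_1,y_2)\int|\eta|^{2-j}\prod_{i=1}^j\tilde q_\eta(y_i)\,\bar a(d\eta).$$

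Tuples with $\beta(y_1,y_2)=0$ contribute nothing to $T_jF$ and are omitted.

In $S_1$, sum first over $y_3,\dots,y_j$ and then integrate over $\eta$. This gives $S_1\le N^2((j+1)b)^{j-2}$. For $S_2$, apply (2.6) and integrate out $y_3,\dots,y_j$ using $\int\tilde q_\eta\,d\boldsymbol\nu_0\le|\eta|$. This gives $\int S_2\,d\omega\le\|\beta\|^2\|F\|^2$. □

The point of Lemma 3.3 is that every $T_j$ grows only linearly in $N$, whereas (3.5) would give $N^{j/2}$. Linear growth is what the exponential series can absorb. Indeed, suppose that $\|T_j\|_N\le\epsilon_j(N+R)$ for all $j$ and $N$, with $R\ge0$. Since $x^n/n!\le e^x$,

$$\frac1{n!}\|T_{j_n}\cdots T_{j_1}\mathbf e\|\le\frac{(j_1+\dots+j_n+R)^n}{n!}\prod_{i=1}^n\epsilon_{j_i}\le e^R\prod_{i=1}^ne^{j_i}\epsilon_{j_i}.\tag{3.6}$$

If $\sum_je^j\epsilon_j\le1/2$, the series $\exp(T^h)\mathbf e$ therefore converges absolutely in $L^2$. By (3.4), it represents $\mathbf P_h$ in the sense of Lemma 2.2.

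PROOF OF THEOREM 3.1. Take $b=1$, and let $C_0=\sum_{j\ge2}e^j\tau_j$, which is finite. We may suppose that $\varepsilon(1)\le1$. Since $M\ge1$, we may also suppose that $4e\sqrt\vartheta+C_0\vartheta\sqrt M\le1/2$. In the remaining cases the theorem is trivial for large $C$.

Apply (3.6) with $R=0$ and the bounds of Lemmas 3.2 and 3.3. Only terms with $j_1\ge2$ occur, so

$$\|\exp(T^h)\mathbf e-\mathbf e\|\le C_0\vartheta\sqrt M\sum_{n\ge1}2^{1-n}=2C_0\vartheta\sqrt M .$$

By Lemma 2.2, $\|\mathbf P_h-\mathbf P_0\|_{\rm TV}\le2C_0\vartheta\sqrt M$. Use this for $h=-1$ and for $h=h^*$, and apply Lemma 2.1. □

We next identify the distance itself. Let $1+\kappa$ be the pair correlation of $\mathcal M$, so that

$$\mathbb E\mathcal M^{[2]}=(1+\kappa)\boldsymbol\nu^2,\qquad\kappa\,\boldsymbol\nu^2=\int(1+h^*)\,\xi^{[2]}\,d\Lambda .$$

From now on, $I_n$ is the multiple integral with respect to ${\rm Po}(\boldsymbol\nu)$, and $\Phi$ is the standard normal distribution function.

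THEOREM 3.4. *Consider a sequence of processes and kernels with $q\le1$. Suppose that $\vartheta\to0$, that $\vartheta^2M$ is bounded, that $\varepsilon(b)\to0$ for each $b\in(0,1]$, and that $\|\kappa\|^2\to2\sigma^2$. Then*

$$d_{\rm TV}(\mathcal L\mathcal M,{\rm Po}(\boldsymbol\nu))\to2\Phi(\sigma/2)-1 .$$

*Moreover, under ${\rm Po}(\boldsymbol\nu)$, the statistic $Z=I_2(\kappa)/2$ converges in law to $N(0,\sigma^2)$, and the likelihood ratio of $\mathcal L\mathcal M$ is $\exp(Z-\sigma^2/2)+o_P(1)$.*

PROOF. Let $b\to0$ so slowly that $\varepsilon(b)\to0$ and $\vartheta/b\to0$. Let $\kappa_b$ be the part of $\kappa$ that comes from $\mathcal C_b$, so that $|\kappa_b|\le\beta$. The difference $\kappa-\kappa_b$ has $L^1$ norm at most $\varepsilon(b)$. It is bounded by $\int q_\eta(y)q_\eta(y')\,d\bar a\le\vartheta$, because $q\le1$. So $\|\kappa-\kappa_b\|\to0$, and we may replace $Z$ by $I_2(\kappa_b)/2$.

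*Step 1: a better bound for pairs.* Let $BF(\omega)=\sum_{(y,y')}\beta(y,y')F(\omega-y-y')$, the sum being over ordered pairs of distinct points of $\omega\cap\mathcal S$. Expanding the square and using (2.6) gives, for any $f\in L^2(\boldsymbol\nu_0)$,

$$\Big\|\sum_{y'\in\omega\cap\mathcal S}f(y')F(\omega-y')\Big\|^2=\boldsymbol\nu_0(f^2)\|F\|^2+\int\Big(\int f(y')F(\omega+y')\,\boldsymbol\nu_0(dy')\Big)^2d\omega .$$

In $BF$, apply the Cauchy–Schwarz inequality to the sum over $y$, and then this identity with $f=\beta(y,\cdot)$. By Lemma 3.2, the integral operator with kernel $\beta$ has norm at most $\vartheta$. We obtain

$$\|B\|_N^2\le N(\|\beta\|^2+\vartheta^2N).\tag{3.7}$$

The same bound, up to a constant, holds for any pair kernel dominated by a multiple of $\beta$. In particular, for every $\epsilon>0$ there is an $R$ such that eventually $\|T_2\|_N\le\epsilon(N+R)$ for all $N$.

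*Step 2: only pairs matter.* Let $P$ be the operator whose kernel is the $\boldsymbol\nu_0^2$-density of $\kappa_b\boldsymbol\nu^2$, for every $\omega$. Put $U=T^{h^*}$ and $V=T^{-1}+P$. By Lemma 3.3 and Step 1, both operators eventually satisfy the hypothesis of (3.6), with fixed $R$ and fixed $\epsilon_j$ such that $\sum e^j\epsilon_j\le1/2$.

For fixed $N$ and $j\ne2$, Lemma 3.3 shows that $\|U_j\|_N$ and $\|V_j\|_N$ tend to $0$. The kernel of $U_2-V_2$ involves crowded clumps only, and is bounded by $4\beta_{\mathcal K_\omega}$. Hence $\|U_2-V_2\|_N\to0$, by (3.5) and Lemma 3.2. Dominated convergence in (3.6) now gives $\|e^U\mathbf e-e^V\mathbf e\|\to0$.

The function $e^V\mathbf e$ represents the signed measure with transform $\exp\{\boldsymbol\nu(z)+\frac12\iint\kappa_b\,z\otimes z\,d\boldsymbol\nu^2\}$. This measure has density

$$L=\sum_{n\ge0}\frac{L_n}{n!},\qquad L_n=2^{-n}I_{2n}(\kappa_b^{\otimes n}),$$

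with respect to ${\rm Po}(\boldsymbol\nu)$. Applying (3.7) and (3.6) over $(\mathcal S,\boldsymbol\nu)$ shows that the series converges in $L^2$, uniformly along the tail of the sequence. By Lemmas 2.1 and 2.2,

$$\|\mathcal L\mathcal M-L\cdot{\rm Po}(\boldsymbol\nu)\|_{\rm TV}\to0 .\tag{3.8}$$

*Step 3: the limit of $L$.* For a bounded symmetric function $f$ of $p$ variables, the product formula [Surgailis (1984); Last (2016)] states that

$$I_2(\kappa_b)I_p(f)=\sum_{r=0}^{2\wedge p}r!\binom2r\binom pr\sum_{l=0}^r\binom rlI_{p+2-r-l}(\kappa_b\star_r^lf).$$

Here $\star_r^l$ identifies $r$ variables and integrates out $l$ of them. By Lemma 3.2, each of $\sup|\kappa_b|$, $\sup_y\|\kappa_b(y,\cdot)\|_{L^2(\boldsymbol\nu)}$ and the operator norm of $\kappa_b$ is at most $\vartheta$. So every contraction except those with $(r,l)=(0,0)$ and $(2,2)$ has $L^2$ norm at most $\vartheta\|f\|$.

Take $f$ to be the symmetrization of $\kappa_b^{\otimes n}$. The term $(2,2)$ is then $2n\|\kappa_b\|^2I_{2n-2}(\kappa_b^{\otimes(n-1)})$ plus a term containing the third operator power of $\kappa_b$, whose $L^2$ norm is at most $\vartheta^2\|\kappa_b\|$. Consequently,

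$$ZL_n=L_{n+1}+n\sigma^2L_{n-1}+o(1)\qquad\text{in }L^2 .$$

This is the recurrence of the Hermite polynomials $H_n$ with variance $\sigma^2$. As $Z$ is tight, induction gives $L_n=H_n(Z)+o_P(1)$.

For $n\ge1$, the variables $L_n$ have mean zero and are bounded in $L^2$. Every subsequential limit $Z_\infty$ of $Z$ thus satisfies $\mathbb EH_n(Z_\infty)=0$ for all $n\ge1$, and so is $N(0,\sigma^2)$. Summing the series gives $L=\exp(Z-\sigma^2/2)+o_P(1)$. Since $L$ is bounded in $L^2$,

$$\tfrac12\mathbb E|L-1|\to\tfrac12\mathbb E|e^{Z_\infty-\sigma^2/2}-1|=2\Phi(\sigma/2)-1 .$$

The theorem now follows from (3.8). □

**4. Sums of locally dependent marked trials.** Let $\Xi=\sum_{i\in\mathcal I}\Xi_i$ be a finite sum of point processes, called *blocks*. Suppose that $\mathcal I$ carries a dependency graph: the families of blocks indexed by two disjoint sets with no edge between them are independent. The marked trials of Chen and Xia (2004) correspond to $\Gamma=\mathcal I$ and $\Xi_i=I_i\delta_i$, with indicators $I_i$.

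Let $A_i$ consist of $i$ and its neighbors, and put $A_\gamma=\bigcup_{i\in\gamma}A_i$. The letter $\gamma$ always denotes a connected subset of $\mathcal I$. Let $E_i$ be the event that $\sum_{j\in A_i}|\Xi_j|\ge2$.

A *weight* is a nondecreasing function $\psi$ with $\psi(0)=1$, $\psi(k)\ge1+k$ and $\psi(j+k)\le\psi(j)\psi(k)$. Given a weight, put

$$W_i=\sum_{\gamma\ni i}\ \prod_{j\in\gamma}2e\,\psi(|\Xi_j|)\,\mathbb 1\{\Xi_j\ne0\}.$$

Let $\alpha_\psi$ be the least constant such that, for all $i$ and $B$,

$$\sum_{j\in A_i}\mathbb EW_j\le\alpha_\psi,\qquad\mathbb E[\Xi_i(B)W_i;E_i]\le\alpha_\psi\,\mathbb E\Xi_i(B).\tag{4.1}$$

PROPOSITION 4.1. *If $\alpha_\psi\le1/2$, then $\Xi$ has a clump measure, and $\vartheta_\psi\le5\psi(1)\alpha_\psi$.*

PROOF. We work in the convolution algebra with norm $\|\mathbf P\|_\psi=\int\psi(|\eta|)\,|\mathbf P|(d\eta)$. Let $Y_j=\delta_{\Xi_j}-\mathbf 1$, so that $\|Y_j\|_\psi\le2\psi(|\Xi_j|)\mathbb 1\{\Xi_j\ne0\}$, and write $Y^\gamma=\prod_{j\in\gamma}Y_j$.

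For $J\subset\mathcal I$, the law of $\sum_{j\in J}\Xi_j$ is $\mu_J=\mathbb E\prod_{j\in J}(\mathbf 1+Y_j)$. Expand the product and group the terms by the connected component of a given $i\in J$. Independence gives

$$\mu_J=\mu_{J\setminus\{i\}}+\sum_{i\in\gamma\subset J}\mathbb EY^\gamma*\mu_{J\setminus A_\gamma}.\tag{4.2}$$

We claim that $\mu_J=\mu_{J\setminus\{i\}}*(\mathbf 1+r)$ with $\|r\|_\psi\le\mathbb EW_i$. Suppose this is known for all sets smaller than $J$. Remove the elements of $A_\gamma$ from $J\setminus\{i\}$ one at a time, and use $(1-x)^{-1}\le e^{2x}$ for $0\le x\le1/2$. This gives $\mu_{J\setminus A_\gamma}=\mu_{J\setminus\{i\}}*R$, where

$$\|R-\mathbf 1\|_\psi\le\exp\Big(2\sum_{j\in A_\gamma}\mathbb EW_j\Big)-1\le e^{2\alpha_\psi|\gamma|}-1 .\tag{4.3}$$

In particular $\|R\|_\psi\le e^{|\gamma|}$, and the claim follows from (4.2).

Thus $\mathcal L\Xi$ is a product of factors $\mathbf 1+r$, each with $\|r\|_\psi\le1/2$ and with $r$ of total mass zero. Taking logarithms proves (2.1). The same argument gives $\mu_{\mathcal I\setminus A_\gamma}=\mathcal L\Xi*R_\gamma$, with $R_\gamma$ satisfying (4.3).

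Expand $D_f\mathcal L\Xi=\sum_i\mathbb E[\Xi_i(f)\delta_\Xi]$ as in (4.2), and cancel the invertible element $\mathcal L\Xi$ in (2.2). We obtain

$$D_fa=\sum_i\sum_{\gamma\ni i}\mathbb E\big[\Xi_i(f)\,\delta_{\Xi_i}*Y^{\gamma\setminus\{i\}}\big]*R_\gamma .$$

Split the $i$th expectation according to $E_i$. The contribution of $E_i$ has norm at most $\mathbb E[\Xi_i(f)W_i;E_i]\le\alpha_\psi\mathbb E\Xi_i(f)$.

Off $E_i$, only $\gamma=\{i\}$ contributes, and $\Xi_i$ is then a single point. Write $R_{\{i\}}=\mathbf 1+(R_{\{i\}}-\mathbf 1)$. The first part yields a measure carried by single points. By (4.3), the second part has norm at most $4\alpha_\psi\psi(1)\mathbb E\Xi_i(f)$. Restricting $D_fa$ to $\{|\eta|\ge2\}$ and summing over $i$ gives (2.3) with the stated constant. □

Proposition 4.1, Theorem 3.1 and (2.5) give a result for arbitrary graphs. Since $M\ge1$, it is trivial when $\alpha_\psi>1/2$.

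THEOREM 4.2. *Let $s\ge0$ and $\psi(k)=(1+k)^{2+2s}$. There is a constant $C_s$, depending only on $s$, such that*

$$d_{\rm TV}(\mathcal L\mathcal M,{\rm Po}(\boldsymbol\nu))\le C_s\,\alpha_\psi\big(\sqrt M+M_s\big).$$

For graphs of bounded degree, the clump weights can be replaced by information on two moments. Suppose that $|A_i|\le\Delta$ and $|\Xi_i|\le K$ for all $i$. Let $\alpha$ be the least constant such that, for all $i$ and $B$,

$$\sum_{j\in A_i}\mathbb E|\Xi_j|\le\alpha,\qquad\mathbb E[\Xi_i(B);E_i]\le\alpha\,\mathbb E\Xi_i(B).\tag{4.4}$$

The second condition bounds the Palm probability that a point has a companion in its neighborhood. For indicators, (4.4) holds as soon as

$$\sum_{j\in A_i}\mathbb EI_j\le\alpha\qquad\text{and}\qquad\sum_{j\in A_i\setminus\{i\}}\mathbb E(I_j\mid I_i=1)\le\alpha .$$

LEMMA 4.3. *There is an integer $n_0$, depending only on $\Delta$, with the following property. If $\psi$ is a weight and $\psi(K)^{n_0}\alpha\le1$, then $\Xi$ has a clump measure and $\vartheta_\psi\le\psi(K)^{n_0}\alpha$.*

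PROOF. Let $v=2e\Delta^2\psi(K)$. Since $\psi(K)\ge2$, we can choose $n_0$ so that $\psi(K)^{n_0}$ exceeds both $(2v)^\Delta$ and $15\psi(1)v^{\Delta^2}$.

A connected set of size $n$ containing $i$ is the range of a walk of length $2n-2$ from $i$, so there are at most $\Delta^{2n}$ such sets. Each contains at least $(n-\Delta^2)/\Delta$ pairwise nonadjacent vertices at distance more than $2$ from $i$. The blocks at these vertices are independent of one another and of $(\Xi_j)_{j\in A_i}$, and each is nonempty with probability at most $\alpha$. As $v\alpha^{1/\Delta}\le1/2$,

$$\mathbb E[W_i\mid\Xi_j,\ j\in A_i]\le\mathbb 1\{\Xi_i\ne0\}\sum_{n\ge1}v^n\alpha^{(n-\Delta^2)_+/\Delta}\le3v^{\Delta^2}\mathbb 1\{\Xi_i\ne0\}.$$

So $\alpha_\psi\le3v^{\Delta^2}\alpha\le1/2$, and Proposition 4.1 applies. □

Let $\lambda^*(u)=\iint q\,\mathbb 1\{q>u\}\,d\boldsymbol\lambda\,d\boldsymbol\nu$. This is the expected number of points $x$ whose mark $y$ satisfies $q(x,y)>u$.

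THEOREM 4.4. *Suppose that $|A_i|\le\Delta$ and $|\Xi_i|\le K$ for all $i$.*

(a) *There are positive constants $C$ and $u$, depending only on $\Delta$ and $K$, such that*

$$d_{\rm TV}(\mathcal L\mathcal M,{\rm Po}(\boldsymbol\nu))\le C\alpha\big(\sqrt M+\lambda^*(u)\big).$$

(b) *Consider a sequence with $\Delta$ and $K$ fixed. If $\alpha\to0$, $\sup q\to0$, $\alpha^2M$ is bounded and $\|\kappa\|^2\to2\sigma^2$, then the conclusions of Theorem 3.4 hold.*

PROOF. We may suppose that $\alpha$ is small in terms of $\Delta$ and $K$. Lemma 4.3 with $\psi(k)=(1+k)^4$ gives $\vartheta\le\vartheta_3\le C\alpha$.

Apply the lemma again with $\psi(k)=(1+k)^4\alpha^{-k/(2n_0K)}$. Then $\psi(K)^{n_0}\alpha=(1+K)^{4n_0}\alpha^{1/2}\le1$. The clump measure is the same, because it is determined by (2.2). With $k_0=6n_0K$, we get

$$\int_{|\eta|>k_0}|\eta|^4\,\eta(B)\,\bar a(d\eta)\le\alpha^3\boldsymbol\lambda(B).$$

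As in (2.5) with $s=1$, clumps with $|\eta|>k_0$ therefore contribute at most $\alpha^3M/b$ to $\varepsilon(b)$. If $|\eta|\le k_0$, then, by considering the largest term of $q_\eta$,

$$q_\eta\mathbb 1\{|\eta|q_\eta>b\}\le|\eta|\sum_{x\in\eta}q(x,\cdot)\,\mathbb 1\{q(x,\cdot)>b/k_0^2\}.$$

It follows that

$$\varepsilon(b)\le C\alpha\,\lambda^*(b/k_0^2)+\alpha^3M/b .$$

For (a), we may assume that $\alpha\sqrt M\le1$, so that $\alpha^3M\le\alpha\sqrt M$, and apply Theorem 3.1. For (b), the last display gives $\varepsilon(b)\to0$ for every $b$, and Theorem 3.4 applies. □

REMARK 4.5. Since $\lambda^*(u)\le M/u$, the distance is at most $C\alpha M$ for all marks, with no logarithm. If $q\le u$, the term $\lambda^*(u)$ vanishes.

REMARK 4.6. The term $\lambda^*(u)$ cannot be omitted. Take $M$ cells, each containing $M$ independent blocks. Let each block have one point with probability $M^{-5/4}$, five points at the same location with probability $M^{-2}$, and no point otherwise. Then $\alpha\sqrt M\to0$. Yet some cell has at least five points with probability bounded away from zero, while under the Poisson law this probability tends to zero.

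**5. Applications.** We first specialize the results to counts in cells, and then treat two of the examples studied by Chen and Xia (2004).

5.1. *Counts in cells.* Partition $\Gamma$ into $M$ cells with counts $N_c$ and means $m_c>0$, and let the mark of a point be its cell. Write

$$d_M=d_{\rm TV}\Big(\mathcal L(N_1,\dots,N_M),\prod_c{\rm Po}(m_c)\Big).$$

Equivalently, $d_M$ is the smallest probability of failure in coupling $\Xi$ with ${\rm Po}(\boldsymbol\lambda)$ so that all the cell counts agree. When the coupling succeeds, every point is matched with a Poisson point in the same cell. Here

$$M_s=\sum_cm_c^{1-s},\qquad\|\kappa\|^2=\sum_{c,c'}\frac{({\rm Cov}(N_c,N_{c'})-m_c\mathbb 1\{c=c'\})^2}{m_cm_{c'}},$$

and Theorem 4.4(a) reads

$$d_M\le C\alpha\Big(\sqrt M+\sum_{c:\,m_c<1/u}m_c\Big).\tag{5.1}$$

COROLLARY 5.1. *Let $\Delta$ and $K$ be fixed, and let all the cells have the same mean $m\to\infty$. Suppose that $D\to0$, that $\alpha=O(|D|)$, and that, uniformly in $c$,*

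$${\rm Var}(N_c)/m-1=D(1+o(1)),\qquad\sum_{c'\ne c}|{\rm Cov}(N_c,N_{c'})|=o(|D|m).$$

*Then, however $M$ varies,*

$$d_M-\big\{2\Phi\big(|D|\sqrt{M/8}\big)-1\big\}\to0 .$$

PROOF. We have $\|\kappa\|^2=D^2M(1+o(1))$. Along a subsequence on which $D^2M$ has a finite limit, apply Theorem 4.4(b).

If $D^2M\to\infty$, fix $\sigma>0$ and restrict $\Xi$ to $\lfloor2\sigma^2/D^2\rfloor$ of the cells. This increases neither $\alpha$ nor the distance, so $\liminf d_M\ge2\Phi(\sigma/2)-1$. Now let $\sigma\to\infty$. □

5.2. *Matérn hard-core process.* Take a Poisson process of intensity $\mu$ on the $d$-dimensional unit torus, and delete every point that lies within distance $r$ of another. Let $v$ be $\mu$ times the volume of a ball of radius $r$, with $r\le1/4$. The surviving points have intensity $\lambda=\mu e^{-v}$. Divide the torus into $M$ congruent cubes, and put $m=\lambda/M$.

THEOREM 5.2. *There are constants $C$ and $m_0$, depending only on $d$, such that $d_M\le Cv\sqrt M$ whenever $m\ge m_0$. If $v\to0$ and $m\to\infty$, then*

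$$d_M=2\Phi\big(v\sqrt{M/8}\big)-1+o(1).$$

PROOF. As blocks, take the restrictions of the process to a grid of cubes whose side is between $2r$ and $4r$. Nonadjacent cubes have disjoint $r$-neighborhoods, so we may take $\Delta=3^d$. The points are $r$-separated, so $K$ depends only on $d$.

The pair correlation $g$ vanishes at distances below $r$, lies in $[1,e^v]$ at distances between $r$ and $2r$, and equals $1$ beyond. Since $\lambda g\le\mu$, condition (4.4) holds with $\alpha\le\mu(12r)^d=O(v)$. The first claim follows from (5.1).

As $v\to0$, we have $D:=\lambda\int(g-1)=-v+O(v^2)$ and $\lambda\int|g-1|=O(v)$. The cells have side $\ell$ with $(r/\ell)^d=O(v/m)\to0$. So only a vanishing fraction of each cell lies within $2r$ of its boundary, and the hypotheses of Corollary 5.1 hold. □

In particular, the factor $\sqrt M$ in Theorems 3.1 and 4.4 cannot be replaced by anything of smaller order.

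5.3. *Rare words in DNA sequences.* Let the letters of a sequence be independent and identically distributed. Consider a word of length $L$ and probability $p$ that cannot overlap itself. Let $\Xi$ record its occurrences among $n$ starting positions. Divide these positions into $M$ intervals of equal length, and put $m=np/M$.

THEOREM 5.3. *There are absolute constants $C$ and $m_0$ such that $d_M\le CLp\sqrt M$ whenever $m\ge m_0$. If $Lp\to0$ and $m\to\infty$, then*

$$d_M=2\Phi\big((2L-1)p\sqrt{M/8}\big)-1+o(1).$$

PROOF. Use blocks of $L$ consecutive positions. Then $\Delta=3$, $K=1$ and $\alpha\le3Lp$. The indicators at distinct positions $i$ and $j$ have covariance $-p^2$ if $|i-j|<L$, and $0$ otherwise. The ratio of $L$ to the length of a cell is $Lp/m$. So (5.1) and Corollary 5.1 apply, with $D=-(2L-1)p$. □

Overlapping occurrences are also covered. Consider the palindromes of length at least $2L$ studied by Chen and Xia (2004), with $L\ge4$, $p_A=p_T$ and $p_C=p_G$. Each center carries such a palindrome with probability $\theta^L$, where $\theta=2(p_Ap_T+p_Cp_G)$. The overlap estimate of Leung, Choi, Xia and Chen (2005), quoted in Theorem 5.3 of Chen and Xia (2004), gives by stationarity

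$$\sum_{0<|j-i|<2L}\mathbb E(I_iI_j)\le(4L-2)\theta^{3L/2}.$$

With blocks of $2L$ consecutive centers, we have $\Delta=3$, $K=2L$ and $\alpha\le10L\theta^{L/2}$. Apply Lemma 4.3 with $\psi(k)=(1+k)^{2+2s}$, followed by Theorem 3.1 and (2.5). For $M$ cells of equal mean $m$, and every $s\ge1$, this yields

$$d_M\le L^{C_s}\,\theta^{L/2}\big(\sqrt M+Mm^{1-s}\big),$$

where $C_s$ depends only on $s$. If $m\ge M^\delta$ for a fixed $\delta>0$, then the second term is dominated by the first for a suitable $s$. Up to powers of $L$, the Poisson model is then valid for every statistic of the counts in as many as $\theta^{-L}$ windows. A bound linear in $M$ would allow only $\theta^{-L/2}$.
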